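\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\feas}{\mathtt{FEAS}}
\newcommand{\fqp}{\feas_{\Q_{\mathrm{primes}}}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\ch}{\mathbf{CH}}
\newcommand{\ppoly}{\mathbf{P}/\mathrm{poly}}
\newcommand{\expt}{\mathbf{EXPTIME}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{\hfill$\diamond$}
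\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}}

\begin{document}
\title{Small Circuits for Counting the $p$-adic Roots of\\
Polynomials with Any Fixed Number of Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $m$, we show that the roots in $\Q_p$ of a univariate integer
polynomial with $m$ terms can be counted by Boolean circuits of size polynomial
in $p$ and the sparse input size. The circuits are non-uniform, and they are
correct on every input. Polynomial bounds were previously known only for
$m\le3$. When the number of terms is arbitrary and $p$ is written in binary, we
lower the upper bound for root detection from $\expt$ to the counting
hierarchy. We also shrink the set of inputs missed by the known $\np$
algorithm.
\end{abstract}

\section{Introduction}
A polynomial with few terms has few roots in $\Q_p$, whatever its degree
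\cite{lenstra}. It is natural to expect that these roots are also easy to
count. The obstacle is precision: as soon as there are four terms, two roots
can share exponentially many digits \cite{rz}. We show that, for any fixed
number of terms, a polynomial amount of stored information resolves all such
near-collisions at once.

We write $\ord$ for the valuation on $\C_p$ with $\ord p=1$, and put
$|x|_p:=p^{-\ord x}$ and $\D:=\{x\in\C_p:\ord x\ge0\}$. The valuation of a
polynomial or power series is the least valuation of a coefficient. The ring
$\Z_p\langle x\rangle$ consists of the power series over $\Z_p$ whose
coefficients tend to $0$. Throughout, $q:=p$ for odd $p$, and $q:=4$ for $p=2$.
The Appendix recalls the complexity classes and the standard $p$-adic facts
that we use.

\subsection{Beyond Trinomials: Earlier Work and Results}
\begin{dfn}
Let $\cF_{1,m}$ be the set of $f=\sum_{i=1}^mc_ix^{a_i}\in\Z[x]$ with all
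$c_i\ne0$ and $a_1<\cdots<a_m$, and let
$\size(f):=\sum_i\log_2[(2+|c_i|)(2+a_i)]$. Let $\Pro$ be the set of primes.
The problem $\fqp$ asks whether $f$ has a root in $\Q_p$; its input $(f,p)$ has
size $\size(f)+\log p$. For fixed $p$ the problem is called $\feas_{\Q_p}$.
Restrictions on the input are written in parentheses. \dia
\end{dfn}

Avenda\~no, Ibrahim, Rojas, and Rusek \cite[Thm.~1.4]{airr} proved that
$\fqp(\Z[x]\times\Pro)$ is $\np$-hard under randomized reductions. They placed
it in $\pp$ for binomials and suitably generic trinomials. They also placed it
in $\np$ outside the set $E$ of pairs for which $p$ divides the
$\mathcal A$-discriminant of $f$. For a fixed prime, this set contains a
positive proportion of the polynomials with a given support.

The same authors later showed $\feas_{\Q_p}(\cF_{1,3})\in\np$ \cite{airr2}.
Rojas and Zhu \cite{rz} then counted the roots of every trinomial in time
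polynomial in $p$ and $\size(f)$. Both results rest on linear forms in $p$-adic
logarithms. For four or more terms we know of no earlier worst-case bound below
$\expt$, even when $p$ is fixed.

\begin{dfn}
For a root $\xi\in\Q_p^*$ of $f$, put
$\cond(f,\xi):=\ord(\xi f'(\xi))-\min_i\ord(c_i\xi^{a_i})$. Let $E^*$ be the set
of pairs $(f,p)$ such that $\cond(f,\xi)>12\size(f)^2$ for some root
$\xi\in\Q_p^*$. \dia
\end{dfn}

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item For each $m$ there is a constant $C$ such that, for every prime $p$ and
every $n$, some Boolean circuit of size at most $(pn)^C$ outputs the number of
distinct roots in $\Q_p$ of every $f\in\cF_{1,m}$ with $\size(f)\le n$. In
particular, $\feas_{\Q_p}(\cF_{1,m})\in\ppoly$ for all $p$ and $m$.
\item $\fqp(\Z[x]\times\Pro)\in\ch\subseteq\mathbf{PSPACE}$.
\item $\fqp((\Z[x]\times\Pro)\setminus E^*)\in\np$, and outside $E^*$ the roots
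can be counted in deterministic time $(p\size(f))^{O(1)}$. For any prime $p$ and
any $m$ exponents, the proportion of coefficient vectors in
$\{\pm1,\ldots,\pm H\}^m$ with $(f,p)\in E^*$ is at most
$4mp(1+\log_2H)^2/H$.
\end{enumerate}
\end{thm}

Assertion (1) is our main result. It implies that $\feas_{\Q_p}(\cF_{1,m})$ is
not $\np$-hard, even under randomized reductions, unless the polynomial
hierarchy collapses \cite{kl}. By the hardness result of \cite{airr}, circuits
of size polynomial in $\size(f)+\log p$ for unbounded $m$ would force the same
collapse.

Assertion (2) has a real counterpart \cite[Thm.~25]{meiburg}, which builds on
sparse root isolation by Newton iteration (see \cite{sagraloff}). Assertion (3)
is elementary. Together with \cite{airr}, it leaves only $E\cap E^*$ uncovered
by an $\np$ algorithm.

\begin{rem}
One would most like to replace the circuits of Assertion (1) by an algorithm,
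and $\ch$ by $\np$. We prove neither. Our circuits store leading digits of
certain $p$-adic constants that we cannot compute quickly.

For $p$ in binary, the root separation approach to $\np$ already meets a hard
problem at three terms. Let $p\ge5$, and suppose $w:=\ord(2^{p-1}-1)\ge2$.
Expand $x^p-px+2(p-1)$ about the root of unity congruent to $2$. The Newton
polygon shows two roots at distance $p^{-(w-1)/2}$. A polynomial separation
bound would thus give $w\le(\log p)^{O(1)}$, which to our knowledge is
open. \dia
\end{rem}

\subsection{Variable Exponents and Interpolation}
The key to Assertion (1) is to treat the exponents of $f$ as $p$-adic
variables. The roots are then governed by a few analytic functions of a bounded
number of variables, of the following kind.

An {\bf exponential polynomial} of degree $D$ is a polynomial over $\C_p$ of
degree $D$ in some variables and the exponentials of some of them.

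\begin{dfn}\label{dfn:format}
A series $\Delta\in\Z_p\langle x_1,\ldots,x_k\rangle$ has {\bf format $K$} if
there are at most $K$ systems of exponential polynomial equations, each of
degree at most $K$ in at most $K$ variables $(x,\delta,u)$, such that:
\begin{enumerate}
\item[(i)] only coordinates of $u$ are exponentiated, and those coordinates are
restricted to $q\D$;
\item[(ii)] for each $x\in\D^k$, each system has finitely many solutions
$(\delta,u)$;
\item[(iii)] for each $x\in\D^k$, some system has a solution with
$\delta=\Delta(x)$. \dia
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:val}
For each $K$ there is a constant $C$ with the following property. Let $p$ be
prime, let $n\ge1$, and let
$\Delta\in\Z_p\langle z_1,\ldots,z_k,y_1,\ldots,y_s\rangle$ have format $K$.
Then a circuit of size at most $(n+\log_2p)^C$ decides whether
\[ \ord\Delta(z,p^{e_1},\ldots,p^{e_s})>j \]
for all $z\in(p\Z)^k$, $e\in\Z_{\ge1}^s$, and $j\in\Z$ whose entries have at most
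$n$ bits.
\end{thm}

Note that $e$ and $j$ are written in binary, so the valuations being tested can
be exponentially large. The idea of the proof is as follows. A truncated series
handles the inputs at which $\Delta$ is not unusually small. The remaining
inputs lie on a few algebraic hypersurfaces of small degree. On each of these
we divide $\Delta$ by its generic size there, however tiny, and start again. A
zero estimate keeps the rescaled function under control, and the dimension
drops each time.

Interpolation followed by induction on dimension comes from the point counting
of Bombieri--Pila and Pila--Wilkie \cite{bp,pw}. See \cite{habegger} for points
near a set, and \cite{ccl,bk} for $p$-adic versions. Our use of a single
polydisc and of polynomial zero bounds is closest to the work of Binyamini,
Cluckers, and Novikov over $\C((t))$ \cite{bcn}, which follows \cite{bn}. Advice
was used to get around a missing separation bound in \cite{bd}, by a different
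method.

Section~\ref{sec:back} develops the tools and proves Theorem~\ref{thm:val}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Background and Auxiliary Results}\label{sec:back}
We first reduce a sparse polynomial, on a small disc, to a polynomial of low
degree. We then prove the zero estimate and the interpolation lemma, and combine
them.

\subsection{Sparse Polynomials on Small Discs}
Take variables $a=(a_1,\ldots,a_m)$ and $\beta=(\beta_0,\ldots,\beta_{m-1})$. For
$l\ge m$, define $\beta_l\in\Z[a,\beta]$ by the linear recurrence with
characteristic polynomial $\prod_i(X-a_i)$. Set
\[ G(a,\beta,v):=\sum_{l\ge0}\beta_l\frac{u^l}{l!},\qquad u:=\log(1+qv). \]
The series $u/q$ lies in $\Z_p\langle v\rangle$ and is congruent to $v$ mod $p$.
Also $l/2\le\ord(q^l/l!)\le2l$. Hence $G\in\Z_p\langle a,\beta,v\rangle$. If
$\beta_l=\sum_ib_ia_i^l$ for all $l<m$, then $G=\sum_ib_i(1+qv)^{a_i}$.

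\begin{lemma}\label{lemma:prep}
Let $a^0,\beta^0\in\Z_p^m$ with $\beta^0\not\equiv0\bmod p$. Then, in
$\Z_p\langle a',\beta',v\rangle$,
\[ G(a^0+p^{2m}a',\ \beta^0+p^{2m}\beta',\ v)=p^\gamma\cdot(\text{unit})\cdot W, \]
where $0\le\gamma\le2m-2$ and $W\in\Z_p\langle a',\beta'\rangle[v]$ is monic of
degree at most $4m$.
\end{lemma}

\noindent{\bf Proof:} Let $\gamma$ be the least valuation of $\beta_lq^l/l!$ at
$(a^0,\beta^0)$. Some $\beta^0_l$ with $l<m$ is a unit, so $\gamma\le2m-2$. The
minimum can therefore be attained only for $l\le4m$. After division by
$p^\gamma$, our series reduces mod $p$ to a nonzero polynomial in $v$ alone, of
degree at most $4m$. Now apply Weierstrass preparation. \qed

\medskip
The next corollary is a variant of Lenstra's bound for roots near $1$
\cite{lenstra}.

\begin{cor}\label{cor:disc}
Let $g\in\Q_p[x]$ be nonzero with at most $m$ terms and with exponents $a_i$. Let
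$x_0\in\Q_p^*$, and let $\lambda$ be the least valuation of a term of $g$ at
$x_0$. Then $g(x_0(1+qv))=p^\gamma\cdot(\text{unit})\cdot W(v)$, with the unit in
$\Z_p\langle v\rangle$, with $W\in\Z_p[v]$ monic of degree at most $4m$, and with
\[ \lambda\le\gamma\le\lambda+2m+\sum_{i<i'}\ord(a_i-a_{i'}). \]
In particular, $g$ has at most $4m$ roots in $x_0(1+q\D)$, counting
multiplicities.
\end{cor}

\noindent{\bf Proof:} We may assume that $g$ has exactly $m$ terms, with values
$b_i$ at $x_0$. Put $\beta_l=\sum_ib_ia_i^l$. Inverting the Vandermonde matrix
gives
\begin{equation}\label{eq:vdm}
\lambda\le\min_{l<m}\ord\beta_l\le\lambda+\sum_{i<i'}\ord(a_i-a_{i'}).
\end{equation}
Scale $\beta$ by a power of $p$ so that this minimum is $0$, and apply
Lemma~\ref{lemma:prep}. \qed

\medskip
For the exponents of $f$, the sum in \eqref{eq:vdm} is at most $m\size(f)$. To
count the roots of $W$ we use quantifier elimination.

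\begin{lemma}\label{lemma:qe}
For each $M$ there are a finite set $\mathcal P\subset\Z[w_1,\ldots,w_M]$ and an
integer $K_0$ with the following property. For every $p$ and every $w\in\Q_p^M$,
the number of distinct roots in $\Q_p$ of $v^M+w_1v^{M-1}+\cdots+w_M$ can be
computed from the valuations (in binary, or $\infty$) and the $K_0$ leading
digits of the numbers $P(w)$, $P\in\mathcal P$. The time is polynomial in $p$ and
the length of these data.
\end{lemma}

\noindent{\bf Proof:} Having a given number of roots is a first-order condition
on $w$. By Pas's theorem \cite{pas}, for all large $p$ it is equivalent to one
fixed Boolean combination of three kinds of conditions: equations $P(w)=0$,
Presburger formulas in the $\ord P(w)$, and ring formulas over $\F_p$ in the
leading digits of the $P(w)$. We eliminate the Presburger quantifiers once and
for all, and evaluate the quantifiers over $\F_p$ by exhaustive search.

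For each of the finitely many remaining primes, Macintyre's theorem \cite{mac}
gives a Boolean combination of conditions ``$P(w)$ is an $r$th power''. Such a
condition depends only on $\ord P(w)$ and on $2\ord r+1$ leading digits. \qed

\subsection{A Rolle Theorem and a B\'ezout Bound}
Our zero estimate is a $p$-adic analogue of Khovanskii's theorem \cite{few}.
Rojas \cite[Thm.~2]{amd} gives a closely related bound for sparse polynomial
systems near $(1,\ldots,1)$. We prove the form we need directly, by Khovanskii's
induction, with the following lemma in place of Rolle's theorem. Comparing the
slopes of a function and of its differential on annuli is familiar from the
Chabauty--Coleman method \cite{krzb}.

\begin{lemma}\label{lemma:rolle}
Let $\Gamma$ be a smooth affinoid curve over $\C_p$, let $t:\Gamma\to\D$ be finite
of degree at most $B$, and let $h$ be analytic on $\Gamma$. Suppose that
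$\psi:=t\,dh/dt$ takes all but countably many values at most $B$ times. Then, for
$0<\eta\le1$, the function $h$ has $O(B^4/\eta^2)$ isolated zeros with
$\ord t\ge\eta$. The implied constant is absolute.
\end{lemma}

\noindent{\bf Proof:} Discard the components on which $h$ is constant, and let
$d\le B$ be the degree of $t$ on the rest. Let
$T^d+\sigma_1T^{d-1}+\cdots+\sigma_d$ be the characteristic polynomial of $h$ over
the disc, and put $\sigma_0=1$. For $s\in[-\eta,0]$, let
$\lambda_1(s)\ge\cdots\ge\lambda_d(s)$ be the values of $\log_p|h|$ at the
Berkovich points above the Gauss point of radius $p^s$, listed with
multiplicity. Define $\mu_1(s),\ldots,\mu_d(s)$ in the same way from $\psi$. All
these functions are read off from Newton polygons. So they are continuous and
piecewise affine, with finitely many pieces and rational coefficients.

The sum $\lambda_1+\cdots+\lambda_i$ is a maximum of convex combinations of the
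logarithmic Gauss norms of the $\sigma_j$. It is therefore convex and
nondecreasing. For $s<0$, let $M(s)$ be the maximum of $2$ and the right
derivatives of these $d$ sums. Then $M$ is bounded and nondecreasing, and
$|\lambda_i'|\le M$. Looking at $\sigma_d$, we see that the number of zeros to be
bounded is at most $M(-\eta)$.

Let $s$ be irrational, and let $\mathbf x$ lie above the Gauss point of radius
$p^s$. Then $\mathbf x$ has type 3, so it lies on the skeleton of an open annulus
in $\Gamma$, with coordinate $\tau$ say. After shrinking the annulus, each
$F\in\{t,h,\psi\}$ is a Laurent series with a single dominant term, of exponent
$k_F$. If $k_F\ne0$, then $F$ maps this annulus onto an annulus with degree
$|k_F|$. Hence $1\le|k_t|\le B$ and $|k_\psi|\le B$.

Since $s$ is irrational, the functions $\lambda_i$ and $\mu_j$ that belong to
$\mathbf x$ have slopes $k_h/k_t$ and $k_\psi/k_t$ at $s$. So every $\mu_j$ is
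$B$-Lipschitz, and $|k_h|\le BM(s)$. Termwise differentiation gives
\[ |k_F|_p\le\Bigl|\frac{\tau}{F}\frac{dF}{d\tau}\Bigr|(\mathbf x)\le1. \]
Apply this to $h$ and to $t$, and use $|k|_p\ge1/|k|$ for integers $k\ne0$. We
find that if $\lambda_i'(s)\ne0$, then
\[ |\lambda_i(s)-\mu_j(s)|\le\log_2(BM(s))\quad\text{for some }j. \]

Now take an interval $[s,s+\delta]\subset[-\eta,0)$. All but countably many values
of $\lambda_i$ on it are taken at irrational points where $\lambda_i'\ne0$. These
values lie in $d$ intervals of length at most
$B\delta+2\log_2(BM(s+\delta))$. The total length of those intervals therefore
bounds the oscillation of $\lambda_i$. Summing over $i$ and using convexity, we
obtain
\[ M(s)\le B^3+2B^2\delta^{-1}\log_2(BM(s+\delta)). \]

Put $s_j=-\eta2^{-j}$ for $j\ge0$. As $M$ is bounded, $4^{-j}M(s_j)$ attains a
maximum $M^*$ at some $j$. Apply the last inequality to $[s_j,s_{j+1}]$, use
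$M(s_{j+1})\le4^{j+1}M^*$, and divide by $4^j$. This gives
\[ M^*\le B^3+4B^2\eta^{-1}\bigl(\log_2(BM^*)+2\bigr). \]
Since $\log_2M^*\le2\sqrt{M^*}$, we conclude that
$M(-\eta)\le M^*=O(B^4/\eta^2)$. \qed

\begin{thm}\label{thm:bezout}
For each $N$ and each rational $\eta\in(0,1]$ there is a constant $C$,
independent of $p$, with the following property. Any system of equations in
$\C_p[x_1,\ldots,x_N,\exp x_1,\ldots,\exp x_\ell]$ of degree at most $D$, where
$D\ge2$, has at most $D^C$ isolated solutions with
$\ord x_i\ge\frac1{p-1}+\eta$ for all $i\le\ell$.
\end{thm}

\noindent{\bf Proof:} We use induction on $\ell$, for all $N$ and $\eta$ at once.
The case $\ell=0$ is B\'ezout's theorem. Put $r=\frac1{p-1}+\eta$ and take any
finite set of isolated solutions. By rescaling $x_{\ell+1},\ldots,x_N$, we may
assume that all their coordinates have valuation at least $r$.

Replace the system by $N$ generic linear combinations of its equations. The
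chosen solutions remain isolated. Near each of them the $N$ functions define a
finite map onto a neighborhood of $0$, which is generically \'etale because the
characteristic is $0$. Subtracting small generic constants thus produces at
least as many nonsingular solutions. So it suffices to bound a finite set of
nonsingular solutions of a square system.

Replace $\exp x_\ell$ by $1+y$, where $y$ is a new variable. We get $N$ equations
$F=0$ involving $\ell-1$ exponentials. Consider them on the polydisc $P$ where
all $N+1$ coordinates have valuation at least $r-\eta/2$. Our solutions become
points at which the Jacobian matrix of $F$ has rank $N$, and they are isolated
zeros of $h:=\log(1+y)-x_\ell$ on $\{F=0\}$. The irreducible components of
$\{F=0\}\cap P$ through these points are curves, on which the rank is $N$ outside
a finite set. Let $\Gamma$ be the normalization of their union.

By Noether normalization, some linear form $t$ of supremum norm $1$ on $P$ gives
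a finite map $\Gamma\to\D$. Our points satisfy $\ord t\ge\eta/2$. The signed
maximal minors of the Jacobian matrix define a vector field $\partial$ tangent to
the curve, and
\[ \psi=t\,\frac{dh}{dt}
=\frac{t\,\bigl(\partial y-(1+y)\,\partial x_\ell\bigr)}{(1+y)\,\partial t}. \]
The numerator and denominator have degree at most $ND+2$ and involve $\ell-1$
exponentials.

For all but finitely many $c$, the points of $\Gamma$ with $t=c$ are isolated
solutions of $F=t-c=0$. The same holds for $\psi=c$, after clearing the
denominator. By induction, Lemma~\ref{lemma:rolle} applies with $B=D^{O(1)}$ and
with $\eta/2$ in place of $\eta$. \qed

\begin{cor}\label{cor:curve}
Let $\Delta\in\Z_p\langle x_1,\ldots,x_k\rangle$ have format $K$. Let
$\cC\subseteq\D^k\times\C_p^{k'}$ have dimension at most $1$ and be cut out by
polynomials of degree at most $D$, where $D\ge2$. Let $L$ be a linear polynomial
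and let $S\in\C_p$. Then, for all but countably many $c$, the equation
$L+S\Delta=c$ has at most $D^C$ solutions on $\cC$, where $C$ depends only on $K$
and $k'$.
\end{cor}

\noindent{\bf Proof:} Adjoin the equations of $\cC$ to one of the systems in
Definition~\ref{dfn:format}. The solution set has finite fibers over $\cC$, so it
is an analytic set of dimension at most $1$. It has countably many irreducible
components. Exclude each $c$ such that $L+S\delta$ is identically $c$ on some
component. For any other $c$, all solutions of $L+S\delta=c$ on this set are
isolated. Since $\ord q\ge\frac1{p-1}+\frac12$, Theorem~\ref{thm:bezout} bounds
their number. Now sum over the systems. \qed

\subsection{Integer Points Near an Analytic Hypersurface}
\begin{lemma}\label{lemma:interp}
For integers $r,B,H\ge1$, put $d:=1+\lceil rB(3rH)^r\log_2p\rceil$ and $N:=3rHd$.
Suppose that $F\in\Z_p\langle t_1,\ldots,t_r\rangle$ has nonzero reduction $\bar F$
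mod $p$, of degree at most $B$ in each variable. Then some nonzero $Q\in\Z[t]$
vanishes on
\[ X:=\{t\in(p\Z)^r:\ |t_i|\le2^H\text{ for all }i,\ \ord F(t)\ge N\}, \]
has degree less than $d$ in each variable, and has coefficients of absolute
value less than $2^d$.
\end{lemma}

\noindent{\bf Proof:} Fix a monomial order. Call a monomial standard if the
leading monomial of $\bar F$ does not divide it. The standard monomials span
$\F_p[t]/(\bar F)$, so they generate the abelian group
$\Z_p\langle t\rangle/(F,p^N)$.

Evaluation on $X$ modulo $p^N$ kills $F$, $p^N$, and every monomial of total
degree at least $N$. At most $rBN^{r-1}$ standard monomials remain. So the image
of $\Z_p\langle t\rangle$ in $(\Z/p^N\Z)^X$ has at most
$p^{rBN^r}<2^{d^{r+1}}$ elements.

There are $2^{d^{r+1}}$ polynomials of degree less than $d$ in each variable with
coefficients in $\{0,\ldots,2^d-1\}$. Two of them have the same image; let $Q$ be
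their difference. For $t\in X$ we have $p^N\mid Q(t)$ and
$|Q(t)|<d^r2^d2^{rHd}\le2^N$. Hence $Q(t)=0$. \qed

\subsection{Circuits for Valuations}
We now prove Theorem~\ref{thm:val}. Here the constants $O(1)$ depend only on $K$,
and an {\bf input} is a pair $(z,e)$ as in that theorem.

\begin{dfn}
A {\bf cell} of dimension $r+\ell$ consists of the following data:
\begin{enumerate}
\item[(a)] a polynomial automorphism $x=\sigma(z)$ of affine $k$-space over $\Z$,
with $\sigma(0)=0$;
\item[(b)] polynomials $Q_i\in\Z[x_1,\ldots,x_i]$ for $r<i\le k$, such that
$Q_i\bmod p$ is, up to a nonzero constant, monic of positive degree in $x_i$;
\item[(c)] a vector $e^0\in\Z_{\ge0}^s$ and an integer $s\times\ell$ matrix $A$ of
rank $\ell$.
\end{enumerate}
An input {\bf lies in} the cell if all $Q_i(x)=0$ and $e=e^0+A\varepsilon$ for some
$\varepsilon\in\Z^\ell$. We write $t:=(x_1,\ldots,x_r)$.

The cell has {\bf complexity at most $D$} if $D\ge n+\log_2p$ and $D$ bounds the
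degrees and coefficient bit lengths of $\sigma$, $\sigma^{-1}$, and the $Q_i$, the
bit length of $e^0$, and the absolute values of the entries of $A$. \dia
\end{dfn}

One can test membership in a cell, and compute $x$ and $\varepsilon$, in time
$D^{O(1)}$. Note that $x\in(p\Z)^k$.

\begin{lemma}\label{lemma:step}
For any cell of complexity at most $D$ there are $D^{O(1)}$ cells of smaller
dimension and of complexity $D^{O(1)}$, called its children, and a circuit of
size $D^{O(1)}$, with the following property. The circuit decides whether
$\ord\Delta(z,p^e)>j$, for every $n$-bit integer $j$ and every input that lies in
the cell but in none of its children.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:val}:} Start from the cell with $r=k$,
$\ell=s$, $e^0=0$, and with $\sigma$ and $A$ the identity. It contains every
input. Applying Lemma~\ref{lemma:step} repeatedly gives a tree of depth at most
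$k+s\le K$. So the number of cells and their complexities are
$(n+\log_2p)^{O(1)}$. Our circuit descends the tree until no child contains the
input, and then uses the circuit of the current cell. \qed

\head{Proof of Lemma~\ref{lemma:step}:} There are five steps.

\head{Step 1: A norm.} By Weierstrass division,
$\Z_p\langle x,y\rangle/(Q_{r+1},\ldots,Q_k)$ is free over $\Z_p\langle t,y\rangle$,
of some rank $R\le D^k$. Regard $\Delta$ as a series in $(x,y)$. Take new
variables $U=(U_1,\ldots,U_k)$, $T$, and $S$, and form the determinant of
multiplication by $T+U\cdot x+S\Delta$ on this free module. In it substitute
\[ y_i=p^{e^0_i}\tau_1^{A_{i1}}\cdots\tau_\ell^{A_{i\ell}}. \]
The result $\Phi$ is a sum of terms
\[ c\,t^\iota\tau^\kappa U^\alpha T^\beta S^\gamma,\qquad
c\in\Z_p,\quad\kappa\in\Z^\ell,\quad|\alpha|+\beta+\gamma=R. \]
It converges when $t\in\D^r$ and $\ord\tau$ lies in
$\Pi:=\{w\in\Q^\ell:e^0+Aw\ge0\}$. At any such point,
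\begin{equation}\label{eq:prod}
\Phi=\prod_{i=1}^R\bigl(T+U\cdot x^{(i)}+S\Delta(x^{(i)},y)\bigr),
\end{equation}
where $x^{(1)},\ldots,x^{(R)}\in\D^k$ are the common zeros of
$Q_{r+1},\ldots,Q_k$ above $t$, listed with multiplicity.

For $(w,\rho)\in\Pi\times\Q$, the {\bf weight} of the term above is
$\ord c+\kappa\cdot w+\gamma\rho$. Let $\mu(w,\rho)$ be the least weight, and call
the terms of that weight {\bf dominant}. Since $T^R$ is a term,
$\mu(w,\rho)\le0$.

\head{Step 2: Dominant terms have small exponents.} We claim that there is an
integer $B=D^{O(1)}$ such that, for every $(w,\rho)$, every dominant term
satisfies $\|\iota\|_\infty,\|\kappa\|_\infty\le B$.

Fix $(w,\rho)$ and one variable $X$ among the $t_i$ and $\tau_i$. We first bound
the difference $b$ between the largest and smallest exponents of $X$ in dominant
terms. Prescribe valuation $0$ for $t,U,T$, valuations $w$ for $\tau$, and
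valuation $\rho$ for $S$. Specialize all variables other than $X$ and $T$ to
elements of $\C_p$ with these valuations and with generic residues. This gives a
monic polynomial $\Theta(X,T)$ of degree $R$ in $T$, whose coefficients are
analytic on the circle prescribed for $X$. For every unit $T$ outside finitely
many residue classes, $\Theta(\cdot,T)$ has exactly $b$ zeros on this circle,
counting multiplicities.

For all but finitely many $T$, these multiplicities are at most $R$. To see
this, factor $\Theta$ into at most $R$ monic irreducible polynomials $P$ in $T$.
If $\partial P/\partial X=0$, then $P$ is $T$ minus a constant. Otherwise the
resultant of $P$ and $\partial P/\partial X$ with respect to $T$ is nonzero, so
these two functions have finitely many common zeros $(X,T)$. In both cases
$P(\cdot,T)$ has only simple zeros for all but finitely many $T$.

By \eqref{eq:prod}, each zero of $\Theta(\cdot,T)$ yields a solution of
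$U\cdot x+S\Delta=-T$ on a set $\cC$. This set consists of the tuples
$(z,y,x,\tau,\tau^{-1})$, with $(z,y)\in\D^{k+s}$, that satisfy $x=\sigma(z)$, the
equations $Q_i=0$, the formula for $y$, and our specializations. It has finite
fibers over the $X$-line. Every residue class is uncountable, so we may choose
$T$ to avoid also the exceptions in Corollary~\ref{cor:curve}. Hence
$b\le B_0$ for some $B_0=D^{O(1)}$ independent of $(w,\rho)$.

Now fix $w$ and let $\rho$ decrease from $+\infty$. At first $T^R$ is dominant, and
it has $\iota=0$ and $\kappa=0$. The function $\mu(w,\cdot)$ is concave and
piecewise affine with slopes in $\{0,\ldots,R\}$, so it has at most $R$
breakpoints. A term that is dominant inside one of the pieces is dominant on the
whole closed piece. So each breakpoint increases the bound on the exponents by
at most $B_0$, and $B:=(R+1)B_0$ works.

\head{Step 3: Terms with large exponents are negligible.} Take an input in the
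cell and put $w=\varepsilon$. We claim that every term satisfies
\begin{equation}\label{eq:tail}
\text{weight at }(\varepsilon,\rho)\ \ge\
\mu(\varepsilon,\rho)+(\|\kappa\|_\infty-B)/D.
\end{equation}
We may assume $\kappa\ne0$ and that $D$ is an integer. Choose $i$ with
$|\kappa_i|=\|\kappa\|_\infty$. Obtain $w'$ from $\varepsilon$ by subtracting
$\operatorname{sign}(\kappa_i)/D$ from the $i$th coordinate. All entries of $e$
are at least $1$, so $w'\in\Pi$. This move lowers the weight of our term by
$|\kappa_i|/D$. On the other hand, Step 2 applied at $w'$ gives
$\mu(w',\rho)\ge\mu(\varepsilon,\rho)-B/D$. This proves \eqref{eq:tail}.

\head{Step 4: The children.} Choose $H=D^{O(1)}$ so that $|x_i|\le2^H$ for all
inputs. Let $N$ be given by Lemma~\ref{lemma:interp}, or let $N=1$ if $r=0$. For
an input in the cell and an integer $j$, let $\Phi_j\in\Q_p[U,T]$ be the value of
$\Phi$ at $t$, $\tau=p^\varepsilon$, and $S=p^{-j}$. Call the input {\bf good} if
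\begin{equation}\label{eq:good}
\ord\Phi_j<\mu(\varepsilon,-j)+N\qquad\text{for all }j\in\Z.
\end{equation}
We construct children that cover all the other inputs.

Suppose \eqref{eq:good} fails for some $j$. Choose a dominant term at
$(\varepsilon,-j)$, with exponents $\kappa,\alpha,\beta,\gamma$. By homogeneity,
$\alpha$ and $\beta$ determine $\gamma$. So the coefficient of $U^\alpha T^\beta$
in $\Phi_j$ is
\[ p^{-j\gamma}\sum_{\kappa'}F_{\kappa'}(t)\,p^{\kappa'\cdot\varepsilon}, \]
where the series $F_{\kappa'}\in\Z_p\langle t\rangle$ depends only on the cell and
on $(\alpha,\beta,\kappa')$. The sum has valuation at least
$\ord F_\kappa+\kappa\cdot\varepsilon+N$. Hence one of the following two cases
holds.

\smallskip\noindent
{\em Case 1: some $\kappa'\ne\kappa$ has
$\ord F_{\kappa'}+\kappa'\cdot\varepsilon<\ord F_\kappa+\kappa\cdot\varepsilon+N$.}
By Step 2 and \eqref{eq:tail}, $\|\kappa\|_\infty\le B$ and
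$\|\kappa'\|_\infty\le B+DN$. By dominance,
\[ (\kappa'-\kappa)\cdot\varepsilon\ \in\
\ord F_\kappa-\ord F_{\kappa'}+\{0,\ldots,N-1\}. \]
So $\varepsilon$ lies on one of $D^{O(1)}$ hyperplanes that depend only on the
cell.

We make one child for each such hyperplane that contains an input. Its vector
$e^0$ is the vector $e$ of one of those inputs. Its matrix is $AA'$, where the
columns of $A'$ are a basis of the lattice $\Z^\ell\cap(\kappa'-\kappa)^\perp$. As
$\ell\le K$, a reduced basis has entries of absolute value $D^{O(1)}$.

\smallskip\noindent
{\em Case 2: the value $F_\kappa(t)$ has valuation at least $\ord F_\kappa+N$.}
Then $r\ge1$. The terms of least valuation in $F_\kappa$ correspond to dominant
terms of $\Phi$. By Step 2, Lemma~\ref{lemma:interp} therefore applies to
$p^{-\ord F_\kappa}F_\kappa$. It gives $Q(t)=0$, where $Q$ depends only on the cell
and on $(\alpha,\beta,\kappa)$. There are $D^{O(1)}$ such triples.

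Divide $Q$ by its content. Its reduction mod $p$ is then nonzero, and it is
nonconstant because it has a zero. Let $d$ be as in Lemma~\ref{lemma:interp}, and
pass to the coordinates $t_i-t_r^{d^i}$ for $i<r$, keeping $x_r,\ldots,x_k$. In
these coordinates $Q\bmod p$ is monic in $x_r$ up to a constant, and
$Q_{r+1},\ldots,Q_k$ still satisfy (b). Adding $Q_r:=Q$ gives a child of
complexity $D^{O(1)}$, with $r-1$ in place of $r$.

\head{Step 5: The circuit for good inputs.} The input point $x$ is one of the
$x^{(i)}$ in \eqref{eq:prod}. We first separate it from the others. Let
$x'\ne x$ be another, and let $l>r$ be the first index with $x'_l\ne x_l$. Then
$x'_l-x_l\in\D$ is a nonzero root of the nonzero integer polynomial
$Q_l(x_1,\ldots,x_{l-1},x_l+Y)$. Its valuation is at most that of the lowest
nonzero coefficient. So $\ord(x'_l-x_l)\le h$ for an integer $h=D^{O(1)}$
independent of the input.

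Now put $\Omega(U,T):=\Phi_j(p^{-h}U,\ T-p^{-h}U\cdot x)$. By \eqref{eq:prod},
\[ \Omega=\prod_{i=1}^R
\Bigl(T+p^{-h}U\cdot(x^{(i)}-x)+p^{-j}\Delta(x^{(i)},y)\Bigr). \]
Setting $T=0$ does not change the valuation of a factor with $x^{(i)}\ne x$. It
raises the valuation of a factor with $x^{(i)}=x$ exactly when
$\ord\Delta(x,y)>j$. By Gauss's lemma,
\begin{equation}\label{eq:test}
\ord\Delta(x,y)>j\quad\Longleftrightarrow\quad\ord\Omega(U,0)>\ord\Omega(U,T).
\end{equation}
(A similar comparison of Gauss valuations is used in \cite{bstw}.)

Put $N':=N+hR$ and $\mu:=\mu(\varepsilon,-j)$. The circuit stores the valuation
and the $N'$ leading digits of each coefficient $c$ of $\Phi$ with
$\|\iota\|_\infty\le B+N'$ and $\|\kappa\|_\infty\le B+DN'$. It omits the terms
whose weight exceeds $N'$ for all inputs and all $n$-bit $j$. The stored
valuations therefore have $D^{O(1)}$ bits.

The stored terms include all dominant terms, so the circuit can compute $\mu$.
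Every other term contributes to $\Phi_j$ with valuation at least $\mu+N'$. This
follows from $t\in(p\Z)^r$ if $\iota$ is large, from \eqref{eq:tail} if $\kappa$ is
large, and from $\mu\le0$ for the omitted terms. So the circuit can compute
$p^{-\mu}\Phi_j\bmod p^{N'}$.

This determines $\Omega$ up to an error of valuation at least
$\mu+N'-hR=\mu+N$. The substitution $(U,T)\mapsto(p^hU,\,T+U\cdot x)$ recovers
$\Phi_j$ from $\Omega$ and has integer coefficients. So for a good input,
$\ord\Omega\le\ord\Phi_j<\mu+N$. The error thus does not affect the test
\eqref{eq:test}. The whole computation uses $D^{O(1)}$ bit operations. \qed

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $f=\sum_{i=1}^mc_ix^{a_i}$ have size at most $n$. The root $0$ and the case
$m\le1$ are trivial, so we assume $m\ge2$ and consider nonzero roots only. At a
root, two terms of $f$ have equal valuation. So the valuation of a root has
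absolute value at most $\max_i\ord c_i\le n$. Every root in $\Q_p^*$ thus lies in
one of the $O(pn)$ disjoint discs
\begin{equation}\label{eq:discs}
p^k\zeta(1+q\Z_p),\qquad |k|\le n,\quad\zeta\in\Q_p\text{ a root of unity}.
\end{equation}

\head{(Assertion (1): Circuits for a fixed number of terms):}
Constants here depend only on $m$. It suffices to count the roots in one disc
\eqref{eq:discs}. Put $\zeta_i:=\zeta^{a_i}$ and $e_i:=ka_i-\nu$, where the
integer $\nu$ is chosen so that the numbers
\[ \beta_l:=\sum_ic_ia_i^l\,\zeta_ip^{e_i}\qquad(0\le l<m) \]
have least valuation $0$. Then $f(p^k\zeta(1+qv))=p^\nu G(a,\beta,v)$.

By \eqref{eq:vdm}, every $e_i$ is at least $-(m+1)n$, and $\nu$ can be found by
computing with $O(n)$ digits. Let $a^0$ and $\beta^0$ be the least nonnegative
residues of $a$ and $\beta$ mod $p^{2m+1}$. Define the {\bf type} of $(f,k,\zeta)$
to be the list consisting of $a^0$, $\beta^0$, the $\zeta_i$, and the numbers
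$\min\{e_i,2m+2\}$. There are $(pn)^{O(1)}$ types, and the type can be computed
in time $(pn)^{O(1)}$. So we may build a separate circuit for each type.

Fix a type. Let $W$ be the polynomial of Lemma~\ref{lemma:prep}, and let
$M\le4m$ be its degree. All roots of $W$ lie in $\D$. We must therefore count the
roots in $\Q_p$ of $W$ at
\[ a'=(a-a^0)/p^{2m}\in(p\Z)^m,\qquad
\beta'=(\beta-\beta^0)/p^{2m}\in(p\Z_p)^m. \]

We first express $\beta'$ through integers and powers of $p$. Write
\[ \zeta_ip^{e_i-2m}=\rho_i+p\,\theta_iy_i \]
as follows. If $e_i\ge2m+2$, take $\rho_i=0$, $\theta_i=\zeta_i$, and
$y_i=p^{e_i-2m-1}$. Otherwise take $y_i=p$, and let $\rho_i\in\Z[1/p]$ be the part
of the $p$-adic expansion of the left side below $p^2$. In both cases
$\theta_i\in\Z_p$, and $\rho_i$ and $\theta_i$ depend only on the type. Then
\[ \beta'_l=z_l+\sum_i\theta_iz_{li}y_i,\qquad
z_{li}:=pc_ia_i^l,\qquad z_l:=\sum_i\rho_ic_ia_i^l-\beta^0_l/p^{2m}. \]
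Here $z_l\in\Z[1/p]\cap p\Z_p=p\Z$. Let $z$ be the list of the $a'_i$, $z_l$, and
$z_{li}$. Its entries are easily computed multiples of $p$ with $O(n\log p)$
bits. The coefficients of $W$ are now series in $\Z_p\langle z,y\rangle$ that
depend only on the type.

Let $P$ be one of the polynomials of Lemma~\ref{lemma:qe}, and let $\Delta(z,y)$
be its value at the coefficients of $W$. We claim that $\Delta$ has bounded
format. We use one system for each possible pattern of equalities among
$a_1,\ldots,a_m$. The system imposes these equalities, and it has a variable for
the inverse of each difference that is required to be nonzero.

As a function of $u$, the series $G$ is annihilated by $\prod_i(d/du-a_i)$.
Therefore
\[ G=\sum_b\sum_{l<m_b}g_{bl}\,u^l\exp(a_bu), \]
where $a_b$ runs through the distinct exponents and $m_b$ is the multiplicity of
$a_b$. We make the $g_{bl}$ variables. They are uniquely determined by the
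polynomial equations $(d/du)^lG|_{u=0}=\beta_l$ for $l<m$. For $1\le i\le M$ we
add variables $v_i$ and $u_i\in q\D$, and variables in $q\D$ equal to the products
$a_bu_i$. Finally, we impose
\[ G|_{u=u_i}=0,\qquad 1+qv_i=\exp u_i,\qquad
\delta=P\Bigl(\text{coefficients of }\prod_i(v-v_i)\Bigr). \]
By Lemma~\ref{lemma:prep}, for $(z,y)$ in the unit polydisc the zeros of $G$ in
$q\D$ correspond exactly to the roots of $W$. So conditions (ii) and (iii) of
Definition~\ref{dfn:format} hold, and the claim is proved. The series
$p^2\Delta-z'y'$, with two more variables, has bounded format too.

At an actual input, the roots of $W$ are numbers $(\xi/(p^k\zeta)-1)/q$ with
$f(\xi)=0$. So the value of $\Delta$ is algebraic, of degree at most $p2^{O(n)}$
and logarithmic height $O(n\log p)$. By Liouville's inequality, either this value
is $0$ or its valuation has $O(n+\log p)$ bits.

Binary search with Theorem~\ref{thm:val} therefore detects whether $\Delta$
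vanishes, and otherwise finds $j:=\ord\Delta$. To find the $K_0$ leading digits,
apply the same theorem to $p^2\Delta-z'y'$ with $y'=p^{j+1}$ and $z'=pb$, for each
integer $b$ with $0<b<p^{K_0}$. The correct $b$ is the one that gives valuation
greater than $j+K_0+1$. Lemma~\ref{lemma:qe} now yields the number of roots. The
total size is $(pn)^{O(1)}$. \qed

\head{(Assertion (2): All inputs are in the counting hierarchy):}
A nonzero root of $f$ in $\Q_p$ either lies in $\Z_p$ or is the inverse of a root
in $\Z_p$ of $x^{\deg f}f(1/x)$. We let the certificate choose between the two
polynomials. So it is enough to certify a root $\xi\in\Z_p\setminus\{0\}$.

Put $d=\deg f$. By Liouville's inequality, the difference of two distinct roots
of $f$ has valuation at most some integer $L_0=2^{O(n)}$. Put
$L:=\lceil n\rceil+dL_0+1$. Suppose $x\in\Q_p$ and $\ord f(x)\ge L$. Factoring $f$
over $\C_p$ shows that some root $\xi$ has $\ord(x-\xi)>L_0$. This root is unique,
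so it is fixed by the Galois group of $\Q_p$, and it lies in $\Q_p$. Conversely,
if $\xi\in\Z_p$ is a root and $\ord(x-\xi)\ge L$, then $\ord f(x)\ge L$.

We claim that, given a root $\xi\in\Z_p\setminus\{0\}$, some $x\in\Q$ with
$\ord(x-\xi)\ge L$ is computed by a straight-line program with operations
$+,-,\times,\div$ and of length $(n+\log p)^{O(1)}$.

Start from an integer $x$ with $\ord(x-\xi)\ge\ord\xi+2$. At any stage, put
$r:=\ord(x-\xi)$ and stop if $r\ge L$. Let $\mu$ be the number of roots of $f$ in
$\xi+p^r\D$, with multiplicities. By Corollary~\ref{cor:disc}, $1\le\mu\le4m$. It
suffices to show that polynomially many operations either lower $\mu$ or reach
$r\ge L$.

Put $g:=8m$. We can append $g$ correct digits to $x$ with $O(\log L+g\log p)$
operations, computing $p^r$ by repeated squaring. Do so. If $\mu$ has not
dropped, then all $\mu$ roots lie in $\xi+p^{r+g}\D$, where $r$ keeps its old
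value. Up to a constant factor, $f(\xi+p^rY)$ is then a polynomial
\[ \varphi(Y)=V(Y)\prod_{i=1}^\mu(Y-Y_i)\in\Z_p[Y],\qquad
V\equiv1\bmod p,\qquad g':=\min_i\ord Y_i\ge g. \]
We allow $g'=\infty$.

Put $\chi:=\varphi^{(\mu-1)}/(\mu-1)!\in\Z_p[Y]$ and $b:=\ord\mu$, so that $g>2b$.
Then $\ord\chi(0)\ge g'$. Moreover, every $Y\in p^g\Z_p$ has $\ord\chi(Y)\ge g$ and
$\ord\chi'(Y)=b$. By Hensel's lemma, Newton's iteration for $\chi$ converges
quadratically from any such $Y$ to one and the same root, and this root has
valuation at least $g'-b$.

In the coordinate $x$ this is Newton's iteration for $f^{(\mu-1)}$, which has at
most $m$ terms. After $O(\log L)$ iterations we have
$\ord(x-\xi)\ge\min\{L,\,r+g'-b\}$. Appending $g$ more digits gives either
$\ord(x-\xi)\ge L$ or $\ord(x-\xi)>r+g'$. In the second case $\mu$ has dropped.
This proves the claim.

By tracking numerators and denominators, we obtain division-free programs for
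integers $X,Y$ with $x=X/Y$. The certificate consists of these programs and the
number $w=\ord Y$ in binary. The verifier checks that
\[ p^w\mid Y,\qquad p^{w+1}\nmid Y,\qquad p^{L+dw}\mid Y^df(X/Y). \]
These conditions imply $\ord f(X/Y)\ge L$, and all the integers in them have
short programs.

The bits of an integer given by a straight-line program are computable in $\ch$
\cite{abkm}. Division has uniform constant-depth threshold circuits \cite{hab}.
On exponentially long inputs, each layer of such a circuit costs one level of
$\ch$, as in \cite{abkm}. So the checks lie in a fixed level of $\ch$, and guessing
the certificate costs one more level. \qed

\head{(Assertion (3): A smaller exceptional set):}
Take $n=\size(f)$, so that $m\le n$, and put $J:=\lfloor12n^2\rfloor$. Write each
disc \eqref{eq:discs} as $x_0(1+q\Z_p)$, where $x_0$ is $p^k$ times a positive
integer less than $q$. Let $\varphi(v):=p^{-\gamma}f(x_0(1+qv))$, with $\gamma$ as
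in Corollary~\ref{cor:disc}. We have $\lambda\le\gamma\le\lambda+2n^2$. So repeated
squaring computes $\gamma$, and the first $4m+1$ Taylor coefficients of $\varphi$
at an integer, to polynomially many digits in polynomial time.

Outside $E^*$, every root $v\in\Z_p$ of $\varphi$ has $\ord\varphi'(v)\le J+2$. By
Hensel's lemma, $x_0$ and $v\bmod p^{2J+5}$ form a certificate. This proves
membership in $\np$.

To count the roots we lift digit by digit, as in \cite{rz}. At level $j$, keep
the residues $v\bmod p^j$ for which $v+p^j\D$ contains a root of $\varphi$. There
are at most $4m$ of them. The number of roots in such a disc is the largest
index of a coefficient of least valuation in $\varphi(v+p^jY)$. This index is at
most $4m$, and that valuation is at most $4mj$, so we can compute it.

A disc with exactly one root has that root in $\Z_p$. Outside $E^*$, every root in
$\Z_p$ is alone in its disc at level $J+3$. So we count the discs of that level
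with exactly one root. This takes time $(pn)^{O(1)}$.

It remains to bound the size of $E^*$. Fix the exponents and $c_2,\ldots,c_m$, and
write $f=x^{a_1}(c_1+g(x))$. Dividing by $x^{a_1}$ does not change $\cond$.
Suppose that $\xi\in\Z_p\setminus\{0\}$ is a root with $\cond(f,\xi)>12n^2$.

The least valuation $\lambda$ of a term of $c_1+g$ at $\xi$ is attained twice, and
hence by a term of $g$. So some term of $xg'(x)$ has valuation at most $\lambda+n$
at $\xi$. Apply Corollary~\ref{cor:disc} to $xg'(x)$ on the disc containing $\xi$.
The resulting polynomial $W$ has valuation greater than $9n^2$ at the point
corresponding to $\xi$. Hence $g'$ has a root $\xi'\in\xi(1+q\D)$ with
$\ord(\xi-\xi')>9n^2/(4m)>2n$. It follows that $\ord(c_1+g(\xi'))>2n$.

For a given $\xi'$, at most one integer $c_1$ of each bit length satisfies this
inequality. At most $p(1+\log_2H)$ discs can contain $\xi$, and each gives at most
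$4m$ candidates for $\xi'$. These candidates do not depend on $c_1$. So at most
$4mp(1+\log_2H)^2$ of the $2H$ values of $c_1$ admit such a root $\xi$.

Roots of negative valuation are treated in the same way, using $f(1/x)$ and
varying $c_m$. Adding the two proportions gives the stated bound. \qed

\begin{thebibliography}{99}\small
\bibitem{abkm} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and
P.~B.~Miltersen, On the complexity of numerical analysis, {\em SIAM J. Comput.}
38 (2009).
\bibitem{airr} M.~Avenda\~no, A.~Ibrahim, J.~M.~Rojas, and K.~Rusek, Near
NP-completeness for detecting $p$-adic rational roots in one variable,
arXiv:1001.4252.
\bibitem{airr2} M.~Avenda\~no, A.~Ibrahim, J.~M.~Rojas, and K.~Rusek, Faster
$p$-adic feasibility for certain multivariate sparse polynomials,
arXiv:1010.5310.
\bibitem{bd} N.~Balaji and S.~Datta, USSR is in P/poly, {\em Proc. SOSA} 2024.
\bibitem{bstw} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, and J.~Worrell,
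Approximate polynomial satisfiability is in the counting hierarchy,
arXiv:2610.00644.
\bibitem{berk} V.~Berkovich, \'Etale cohomology for non-Archimedean analytic
spaces, {\em Publ. Math. IH\'ES} 78 (1993).
\bibitem{bcn} G.~Binyamini, R.~Cluckers, and D.~Novikov, Point counting and
Wilkie's conjecture for non-archimedean Pfaffian and Noetherian functions,
arXiv:2009.05480.
\bibitem{bk} G.~Binyamini and F.~Kato, Rational points of rigid-analytic sets: a
Pila--Wilkie type theorem, arXiv:2203.10530.
\bibitem{bn} G.~Binyamini and D.~Novikov, Wilkie's conjecture for restricted
elementary functions, arXiv:1605.04671.
\bibitem{bp} E.~Bombieri and J.~Pila, The number of integral points on arcs and
ovals, {\em Duke Math. J.} 59 (1989).
\bibitem{bgr} S.~Bosch, U.~G\"untzer, and R.~Remmert, {\em Non-Archimedean
Analysis}, Springer, 1984.
\bibitem{ccl} R.~Cluckers, G.~Comte, and F.~Loeser, Non-archimedean
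Yomdin--Gromov parametrizations and points of bounded height, arXiv:1404.1952.
\bibitem{habegger} P.~Habegger, Diophantine approximations on definable sets,
{\em Selecta Math.} 24 (2018).
\bibitem{hab} W.~Hesse, E.~Allender, and D.~A.~M.~Barrington, Uniform
constant-depth threshold circuits for division and iterated multiplication,
{\em J. Comput. System Sci.} 65 (2002).
\bibitem{kl} R.~Karp and R.~Lipton, Some connections between nonuniform and
uniform complexity classes, {\em Proc. STOC} 1980.
\bibitem{krzb} E.~Katz, J.~Rabinoff, and D.~Zureick-Brown, Uniform bounds for the
number of rational points on curves of small Mordell--Weil rank, {\em Duke Math.
J.} 165 (2016).
\bibitem{few} A.~G.~Khovanskii, {\em Fewnomials}, AMS, 1991.
\bibitem{lenstra} H.~W.~Lenstra, Jr., On the factorization of lacunary
polynomials, in {\em Number Theory in Progress}, vol.~1, de Gruyter, 1999.
\bibitem{mac} A.~Macintyre, On definable subsets of $p$-adic fields, {\em J.
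Symbolic Logic} 41 (1976).
\bibitem{meiburg} A.~Meiburg, $\exists\mathbb R\subseteq\mathsf{CH}$,
arXiv:2610.10514.
\bibitem{pas} J.~Pas, Uniform $p$-adic cell decomposition and local zeta
functions, {\em J. Reine Angew. Math.} 399 (1989).
\bibitem{pw} J.~Pila and A.~J.~Wilkie, The rational points of a definable set,
{\em Duke Math. J.} 133 (2006).
\bibitem{amd} J.~M.~Rojas, Arithmetic multivariate Descartes' rule,
arXiv:math/0110327.
\bibitem{rz} J.~M.~Rojas and Y.~Zhu, Root repulsion and faster solving for very
sparse polynomials over $p$-adic fields, arXiv:2107.09173.
\bibitem{sagraloff} M.~Sagraloff, A near-optimal algorithm for computing real
roots of sparse polynomials, {\em Proc. ISSAC} 2014.
\end{thebibliography}

\section{Appendix: Standard Facts}
The class $\ppoly$ consists of the problems decided by Boolean circuits of
polynomial size, with one circuit for each input length. The counting hierarchy
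$\ch$ is the union of $\mathbf{PP}$, $\mathbf{PP}^{\mathbf{PP}}$, and so on. One has
$\np\subseteq\ch\subseteq\mathbf{PSPACE}\subseteq\expt$.

We use the following facts. See \cite{bgr} for the first three.
\begin{itemize}
\item {\bf Weierstrass preparation and division.} Suppose that the reduction of
$F\in\Z_p\langle x,v\rangle$ mod $p$ is, up to a nonzero constant, monic of degree
$d$ in $v$. Then $F$ is a unit times a monic polynomial of degree $d$ in $v$, and
$\Z_p\langle x,v\rangle/(F)$ is free of rank $d$ over $\Z_p\langle x\rangle$.
\item {\bf Newton polygons.} Count zeros in $\C_p$ with multiplicity, and take
radii in $p^{\Q}$. For a nonzero convergent power series, the number of zeros in
a closed disc about $0$ is the largest exponent of a term of maximal norm there.
For a nonzero Laurent series that converges on a circle, the number of zeros on
the circle is the difference between the largest and smallest such exponents.
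\item {\bf Noether normalization.} A closed analytic curve in the unit polydisc
over $\C_p$ maps finitely onto $\D$ under a linear form of norm $1$ with generic
reduction. Its normalization is a smooth affinoid curve.
\item {\bf Points of type 3} \cite[\S3.6]{berk}. On a smooth curve over $\C_p$,
every Berkovich point of type 3 lies on the skeleton of a neighborhood that is
an open annulus.
\item {\bf Hensel's lemma.} Let $\chi\in\Z_p[Y]$ and $Y_0\in\Z_p$, and suppose that
$b:=\ord\chi'(Y_0)$ satisfies $\ord\chi(Y_0)>2b$. Then $\chi$ has a unique root
$Y^*\in\Z_p$ with $\ord(Y^*-Y_0)>b$, and $\ord(Y^*-Y_0)=\ord\chi(Y_0)-b$. The $i$th
Newton iterate of $Y_0$ is congruent to $Y^*$ mod $p^{2^i}$.
\item {\bf Liouville's inequality.} A nonzero algebraic number $\alpha\in\C_p$ of
degree $d$ and absolute logarithmic height $h$ satisfies
$|\ord\alpha|\le dh/\log p$. The roots of a polynomial of size at most $n$ have
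degree at most $2^n$ and height at most $n$.
\end{itemize}
\end{document}
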